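\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cl}{\mathsf{cl}}
\newcommand{\inte}{\mathsf{int}}
\newcommand{\re}{\upharpoonright}
\newcommand{\ran}{\mathsf{ran}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\Gd}{\mathsf{G_\delta}}
\newcommand{\cccc}{\mathfrak{c}}

\begin{document}

\title{Infinite powers without forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Using Cohen forcing, Medini, van Mill and Zdomskyy obtained a Baire subspace $Z$ of $2^\omega$ such that each homeomorphism of $Z^\omega$ is given, on a comeager set, by a permutation of the coordinates that depends continuously on the point. We give a short proof of their theorem, based on the Baire category theorem and a Bernstein-type choice of points. The proof works in $\ZFC$, so it also answers a question of theirs.
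\end{abstract}

\maketitle

\section{Introduction}

A space is called \emph{homogeneous} when its homeomorphism group acts transitively on it (see \cite{arkhangelskiivanmill} for a survey). An infinite power can be homogeneous even when its factor is far from being so. Keller \cite{keller} discovered this for $[0,1]^\omega$, and Lawrence \cite{lawrence} proved it for $X^\omega$, where $X$ is an arbitrary subspace of $2^\omega$. Lawrence's result was generalized as follows (see \cite[Theorem 3]{dowpearl}).

\begin{theorem}[Dow, Pearl]\label{dowpearlmain}
The $\omega$-th power of a first-countable zero-dimensional space is homogeneous.
\end{theorem}

For $X\subseteq 2^\omega$ without isolated points, the homeomorphisms built by Dow and Pearl merely rearrange the coordinates of each point in a comeager set. Medini, van Mill and Zdomskyy pointed this out, and they showed that, consistently, there is a Baire space whose $\omega$-th power has no other kind of homeomorphism (see \cite[Theorem 3]{mvmz}).\footnote{\,We follow the numbering of the arXiv version of \cite{mvmz}.} They asked whether there is an example in $\ZFC$ (see \cite[Question 4]{mvmz}). Our aim is to give a simpler proof of their theorem, and this proof turns out to need no extra axioms. The statement below is theirs, with consistency replaced by existence.

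\begin{theorem}\label{main}
In $\ZFC$, there is a dense subspace $Z$ of $2^\omega$ (in particular, a zero-dimensional separable metrizable space) with the following properties:
\begin{enumerate}
\item\label{baire} Both $Z$ and $Z^\omega$ are Baire,
\item\label{permutation} Each homeomorphism $f:Z^\omega\longrightarrow Z^\omega$ admits a comeager set $C\subseteq Z^\omega$ and bijections $h_z:\omega\longrightarrow\omega$ for $z\in C$ such that $f(z)(i)=z(h_z(i))$ whenever $z\in C$ and $i\in\omega$,
\item\label{continuous} The assignment $z\mapsto h_z$ is continuous from $C$ to $\omega^\omega$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take the space $Z$ defined at the start of Section 3. Lemma \ref{isbaire} gives density and Condition $(\ref{baire})$, and Lemma \ref{matrix} gives Conditions $(\ref{permutation})$ and $(\ref{continuous})$.
\end{proof}

The only earlier proof that we know of is the one in \cite{mvmz}, where $Z$ consists of $\omega_1$ Cohen reals. It uses forcing, Borel codes, two extension theorems of Lavrentieff, a Kuratowski--Ulam lemma and Oxtoby's product theorem, and it needs a separate forcing argument for Condition $(\ref{continuous})$. We use none of these. Instead, we pick one sequence from each $\Gd$ subset of $(2^\omega)^\omega$ on which the coordinates are nowhere constant and nowhere equal, keeping all the terms distinct. The first terms are left out of $Z$, and the others are put in. Applied to the closure of a graph, this shows that a continuous function $Z^\omega\longrightarrow Z$ is locally a constant or a projection on a dense open set. Because this conclusion is about open sets, the resulting permutations are continuous by their very definition.

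The construction is an instance of Sierpi\'nski's technique of killing functions by transfinite recursion (see \cite{sierpinski} and \cite{vanmill}, and see \cite{hartvanmill} for continuous functions of one variable). The authors of \cite{mvmz} mention, without details, that they first approached Conditions $(\ref{baire})$ and $(\ref{permutation})$ by such a recursion, assuming $\mathsf{cov}(\mathcal{M})=\cccc$. We avoid that assumption by means of Lemma \ref{avoid}, which adapts the perfect set argument of Mycielski (see \cite{mycielski} or \cite[Theorem 19.1]{kechris}). As in \cite{mvmz}, bijectivity comes from treating $f$ and $f^{-1}$ together. Finally, the alternative ``constant or projection'' is familiar, in a global form, from Herrlich's work on powers of strongly rigid spaces (see \cite{herrlich}).

\section{Preliminaries and notation}

We will use the Baire category theorem, and the fact that $\Gd$ subspaces of completely metrizable spaces are completely metrizable (see \cite[Theorems 8.4 and 3.11]{kechris}). Write $K=2^\omega$, and let $\pi_i:K^\omega\longrightarrow K$ be the $i$-th projection. We identify $K\times K^\omega$ with $K^\omega$ by reading $(c,z)$ as the sequence $\langle c,z(0),z(1),\ldots\rangle$.

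Call a non-empty set $F\subseteq K^\omega$ \emph{free} if none of the equations
$$
x(i)=c\quad(i\in\omega,\ c\in K),\qquad\qquad x(i)=x(j)\quad(i,j\in\omega,\ i\neq j)
$$
holds throughout a non-empty relatively open subset of $F$. Each equation defines a closed set, so this says that its solutions in $F$ are nowhere dense in $F$. For the same reason, an equation that holds on a dense subset of a set holds on the whole set. Hence \emph{dense subsets, non-empty relatively open subsets and closures of free sets are free}. Since $K$ has no isolated points, $K^\omega$ is free.

\begin{lemma}\label{avoid}
Let $F$ be a free $\Gd$ subset of $K^\omega$, and let $A\subseteq K$ have size less than $\cccc$. Then $F$ contains an injective sequence $x$ such that $\ran(x)\cap A=\varnothing$.
\end{lemma}
\begin{proof}
If $A$ is countable, then $x$ only has to avoid countably many closed nowhere dense subsets of $F$. So the suitable $x$ form a dense $\Gd$ in $F$ by the Baire category theorem.\footnote{\,Under $\CH$ there is no other case. A reader who only wants the consistency statement of \cite{mvmz} can therefore skip the rest of this proof.}

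In the general case, by passing to a dense $\Gd$, we can therefore assume that all elements of $F$ are injective. Every non-empty open $U\subseteq F$ contains two points that differ in all coordinates: pick $y\in U$, then apply the countable case to $U$ and $\ran(y)$. Fix a compatible complete metric on $F$. Starting from $U_\varnothing=F$ and repeatedly taking small neighborhoods of two such points, we obtain non-empty open sets $U_s\subseteq F$ for $s\in 2^{<\omega}$ such that:
\begin{itemize}
\item $U_{s0}$ and $U_{s1}$ have diameter at most $2^{-|s|}$, and their closures in $F$ lie in $U_s$,
\item $\pi_i[U_{s0}]\cap\pi_i[U_{s1}]=\varnothing$ for all $i\leq |s|$.
\end{itemize}
For $t\in 2^\omega$, let $x_t$ be the unique point of $\bigcap_{n\in\omega}U_{t\re n}$. If $t\neq t'$ and $t\re i=t'\re i$, then $x_t(i)\neq x_{t'}(i)$. So, for each $i\in\omega$ and $a\in A$, at most $2^i$ values of $t$ satisfy $x_t(i)=a$. This rules out at most $\max\{|A|,\omega\}<\cccc$ values of $t$, and $x_t$ is as required for any other $t$.
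\end{proof}

\section{There is a Baire space whose power has few continuous functions}

List the free $\Gd$ subsets of $K^\omega$ as $\{F_\alpha:\alpha<\cccc\}$. Using Lemma \ref{avoid}, recursively pick injective sequences $x_\alpha\in F_\alpha$ with pairwise disjoint ranges. This is possible because at most $\max\{|\alpha|,\omega\}<\cccc$ points of $K$ have been used before stage $\alpha$. Set
$$
Z=\{x_\alpha(i):\alpha<\cccc\text{ and }1\leq i<\omega\}.
$$
No $x_\alpha(0)$ belongs to $Z$, so $Z$ has the following property:
\begin{itemize}
\item[$\circledast$] Every free $\Gd$ subset of $K^\omega$ meets $(K\setminus Z)\times Z^\omega$.
\end{itemize}

\begin{lemma}\label{isbaire}
The set $Z^\omega$ is dense in $K^\omega$, hence free. Both $Z^\omega$ and $Z$ are Baire.
\end{lemma}
\begin{proof}
Let $U$ be a non-empty open subset of $K^\omega$, and let $W$ be a dense $\Gd$ in $K^\omega$. The $\Gd$ set $K\times(U\cap W)$ is free, being dense in the open set $K\times U$. So $Z^\omega\cap U\cap W\neq\varnothing$ by $\circledast$.

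In particular, $Z^\omega$ is dense in $K^\omega$, so its dense open subsets are traces of dense open subsets of $K^\omega$. A countable intersection of them therefore has the form $Z^\omega\cap W$ with $W$ as above, and we have just seen that such a set is dense. Thus $Z^\omega$ is Baire, and so is its continuous open image $Z$.
\end{proof}

\begin{lemma}\label{projection}
Let $g:Z^\omega\longrightarrow Z$ be continuous. Then every non-empty open $U\subseteq Z^\omega$ has a non-empty open subset on which $g$ is constant or agrees with some $\pi_j$.
\end{lemma}
\begin{proof}
Suppose that $U$ is a counterexample, and let
$$
G=\{(g(z),z):z\in U\}.
$$
The map $z\mapsto(g(z),z)$ is a homeomorphism of $U$ onto $G$, and it follows that $G$ is free. Indeed, the equations that involve coordinate $0$ read $g(z)=c$ or $g(z)=z(j)$, and these are excluded by the choice of $U$. The other equations are excluded because $Z^\omega$ is free.

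So the closure $\cl(G)$ of $G$ in $K^\omega$ is a free $\Gd$. By $\circledast$, it contains a point $(c,z)$ with $c\notin Z$ and $z\in Z^\omega$. Pick $z_n\in U$ such that $(g(z_n),z_n)\to(c,z)$. The continuity of $g$ at $z$ yields $c=g(z)\in Z$, a contradiction.
\end{proof}

\section{The projections form a continuous family of permutations}

\begin{lemma}\label{matrix}
The space $Z$ satisfies Conditions $(\ref{permutation})$ and $(\ref{continuous})$ of Theorem \ref{main}.
\end{lemma}
\begin{proof}
For a homeomorphism $f:Z^\omega\longrightarrow Z^\omega$, consider the matrix of open sets
$$
U^f_{i,j}=\inte\{z\in Z^\omega:f(z)(i)=z(j)\}\qquad(i,j\in\omega),
$$
where interiors are taken in $Z^\omega$.

We claim that, for each $i$, the entries of row $i$ are pairwise disjoint and have dense union. If $j\neq k$, then $z(j)=z(k)$ holds throughout the open set $U^f_{i,j}\cap U^f_{i,k}$, which must be empty because $Z^\omega$ is free. Freeness also prevents $\pi_i\circ f$ from being constant on a non-empty open set $V$, since $\pi_i$ would then be constant on the open set $f[V]$. So Lemma \ref{projection}, applied to $\pi_i\circ f$, shows that $\bigcup_{j\in\omega}U^f_{i,j}$ is dense.

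Since $f[U^f_{i,j}]=U^{f^{-1}}_{j,i}$, the claim for $f^{-1}$ shows that the entries of each column are also pairwise disjoint and have dense union. Therefore
$$
C=\Big(\bigcap_{i\in\omega}\bigcup_{j\in\omega}U^f_{i,j}\Big)\cap\Big(\bigcap_{j\in\omega}\bigcup_{i\in\omega}U^f_{i,j}\Big)
$$
is comeager in $Z^\omega$, and each $z\in C$ lies in exactly one entry of every row and exactly one entry of every column. In other words,
$$
h_z=\{(i,j):z\in U^f_{i,j}\}
$$
is a bijection from $\omega$ to $\omega$. By definition, $f(z)(i)=z(h_z(i))$ for all $i$. Each set $\{z\in C:h_z(i)=j\}=C\cap U^f_{i,j}$ is open in $C$, so $z\mapsto h_z$ is continuous.
\end{proof}

\section{Cohen reals and Terada's problem}

The proof of Theorem \ref{main} is now complete, and it does not depend on this section. Here we first observe that the same approach recovers the particular example of \cite{mvmz}.

Let $N$ be obtained from a model $M$ by adding Cohen reals $c_\alpha\in K$ for $\alpha<\omega_1$, and work in $N$. For $\beta,\gamma<\omega_1$, set
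$$
Y=\{c_\alpha:\alpha<\omega_1\},\qquad Y_\gamma=\{c_\alpha:\alpha<\gamma\},\qquad y_\beta=\langle c_{\beta+n}:n\in\omega\rangle,
$$
and let $M_\gamma=M[\langle c_\alpha:\alpha<\gamma\rangle]$. We need three standard consequences of the countable chain condition and of mutual genericity (see \cite{kunen} and \cite{jech}), which also underlie the argument in \cite{mvmz}:
\begin{itemize}
\item[(a)] Every $\Gd$ subset of $K^\omega$ is coded in some $M_\gamma$,
\item[(b)] The set $\{y_\beta:\gamma\leq\beta<\omega_1\}$ is dense in $K^\omega$, and it is contained in every dense $\Gd$ coded in $M_\gamma$,
\item[(c)] $Y\cap M_\gamma[y_\beta]=Y_\gamma\cup\ran(y_\beta)$.
\end{itemize}

\begin{proposition}[Medini, van Mill, Zdomskyy]
In $N$, the space $Y$ has all the properties listed in Theorem \ref{main}.
\end{proposition}
\begin{proof}
Section 4 uses only the conclusions of Lemmas \ref{isbaire} and \ref{projection}, so it suffices to check these for $Y$. By (a) and (b), if $U$ is non-empty open and $W$ is comeager in $K^\omega$, then $y_\beta\in U\cap W$ for arbitrarily large $\beta<\omega_1$. This is all that the proof of Lemma \ref{isbaire} requires.

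Next, let $g:Y^\omega\longrightarrow Y$ be continuous, and choose $\gamma$ such that the closed set $F=\cl(\{(g(y),y):y\in Y^\omega\})$ is coded by a tree in $M_\gamma$. The section $\{c:(c,y_\beta)\in F\}$ equals $\{g(y_\beta)\}$, and it is the set of branches of a binary tree in $M_\gamma[y_\beta]$. So $g(y_\beta)\in M_\gamma[y_\beta]$ by K\H{o}nig's lemma in that model. By (c), every $y_\beta$ thus belongs to
$$
E=\{y\in Y^\omega:g(y)\in Y_\gamma\cup\ran(y)\}.
$$
If the conclusion of Lemma \ref{projection} failed for some $U$, then $E\cap U$ would be meager, since $Y_\gamma$ is countable. The first paragraph would then give $y_\beta\in U\setminus E$ for some $\beta$, which is impossible.
\end{proof}

We finish with the problem from \cite{terada} that motivated \cite{mvmz}, which is listed as open in \cite{kakolkurkasliwa}. A space is \emph{h-homogeneous} when it is homeomorphic to each of its non-empty clopen subspaces.

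\begin{question}[Terada]
Must the $\omega$-th power of a first-countable zero-dimensional space be h-homogeneous?
\end{question}

A positive answer would provide a homeomorphism of $Z^\omega$ that exchanges a clopen set with its complement. Conversely, by results of Medini \cite{medinih}, one such homeomorphism would make $Z^\omega$ h-homogeneous. We do not know whether one exists. Theorem \ref{main} shows, now in $\ZFC$, that it would have to permute the coordinates on a comeager set.

\end{document}
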